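# The image and the fibres of the p-adic Jaynes–Cummings model, for every prime and any number of spins

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine explicitly the image of the 2-adic Jaynes–Cummings model, which Crespo and Pelayo left open. More generally, we determine the image of the $n$-spin model over every $p$-adic field. Over $\mathbb Q_p$ this model is surjective exactly when $p\equiv1\pmod 4$, or $p\equiv3\pmod4$ and $n$ is odd. For $p=2$ we prove a Liouville–Arnold theorem for every $n$, and we find all singular fibres for $n=1$.

## 1. Introduction

Let $K$ be a finite extension of $\mathbb Q_p$ and let $S^2=\{x^2+y^2+z^2=1\}\subset K^3$. The Jaynes–Cummings model is
$$F=(J,H):S^2\times K^2\to K^2,\qquad J=\frac{u^2+v^2}{2}+z,\qquad H=\frac{ux+vy}{2}.$$

### Previous results

For $K=\mathbb Q_p$, Crespo and Pelayo [CP, Theorems 2.1 and 2.3] found the critical points of $F$ and proved the following.

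* For odd $p$, the map $F$ is surjective.
* For $p=2$, they gave some necessary and some sufficient conditions for $(j,h)$ to lie in the image. They left the complete description open [CP, Remark 2.2].
* They described the dimensions and singularities of the fibres. For $p=2$, they left open whether the fibre over a rank 1 critical value consists only of critical points [CP, after Theorem 6.19].

One of their necessary conditions needs correction. Proposition 6.15(3) of the arXiv version says that $\operatorname{ord}h=\frac12\operatorname{ord}j-1$ whenever $\operatorname{ord}j$ is negative and even. However, $F(0,0,1,\frac12,\frac12)=(\frac54,0)$.

The later papers [CP2] concern local normal forms. To my knowledge, [CP] remains the best result on the image and the fibres.

### New results

We work with the $n$-spin (Jaynes–Cummings–Gaudin) model; see [BD] for the real case. Fix $n\ge1$ and distinct $\varepsilon_1,\dots,\varepsilon_n\in K$. On $(S^2)^n\times K^2$ write $s_k=(x_k,y_k,z_k)$ and $w=(u,v,0)$. The symplectic form is $du\wedge dv-\sum_k dx_k\wedge dy_k/z_k$. Put $F=(J,H_1,\dots,H_n)$, where
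$$J=\frac{w\cdot w}{2}+\sum_kz_k,\qquad H_k=\frac12\Big(\varepsilon_kz_k+w\cdot s_k+\sum_{l\ne k}\frac{s_k\cdot s_l}{\varepsilon_k-\varepsilon_l}\Big).$$
For $c=(j,h_1,\dots,h_n)\in K^{n+1}$ put $P=\prod_k(\lambda-\varepsilon_k)$, $d=n+1$, and
$$Q_c(\lambda)=P(\lambda)^2\Big(\lambda^2+2j+\sum_k\frac{4h_k}{\lambda-\varepsilon_k}+\sum_k\frac1{(\lambda-\varepsilon_k)^2}\Big).$$
This polynomial is monic of degree $2d$. The model of [CP] is the case $n=1$, $\varepsilon_1=0$, which we call the *one-spin model*. There
$$Q_c=\lambda^4+2j\lambda^2+4h\lambda+1.$$

The *level* $s(K)\in\{1,2,4\}$ is the least number of squares with sum $-1$. It equals $4$ exactly when $K$ is an odd-degree extension of $\mathbb Q_2$. The field $\mathbb Q_p$ has level $1$ if $p\equiv1\pmod4$, and level $2$ if $p\equiv3\pmod 4$.

**Theorem A (the image in general).**

1. If $s(K)=1$, or if $s(K)=2$ and $n$ is odd, then $F$ is surjective.
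2. If $s(K)=2$ and $n$ is even, then $c$ is in the image if and only if there are an extension $K'/K$ of odd degree at most $n+1$ and an $\alpha\in K'$ such that $-Q_c(\alpha)$ is a square in $K'$, possibly zero.
3. If $s(K)=4$, then $c$ is in the image if and only if there are no such $K'$ and $\alpha\in K'$ for which $-Q_c(\alpha)$ is a nonzero square in $K'$.

In cases 2 and 3, $F$ is not surjective.

For the one-spin model over $\mathbb Q_2$ we make this criterion explicit. Let $\kappa=4^m\kappa_0$ with $m\in\mathbb Z$ and $\kappa_0\equiv1\pmod4$. Put $N_\kappa=\{\alpha^2+\kappa\beta^2:\alpha,\beta\in\mathbb Q_2\}$. By the formula for the Hilbert symbol [Se, Ch. III], $N_\kappa$ consists of $0$ and the numbers $2^kt$, $k\in\mathbb Z$, with
$$t\equiv1\ (\mathrm{mod}\ 4)\ \text{ if }\kappa_0\equiv1\ (\mathrm{mod}\ 8),\qquad t\equiv(-1)^k\ (\mathrm{mod}\ 4)\ \text{ if }\kappa_0\equiv5\ (\mathrm{mod}\ 8).$$
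Also put
$$D(j,h)=(j^2-1)^2-2jh^2(j^2-9)-27h^4=\operatorname{disc}(Q_c)/256 .$$

**Theorem B (the 2-adic image).** A point $(j,h)\in\mathbb Q_2^2$ is in the image of the one-spin model if and only if it satisfies the condition in its row below. Conditions with $\pm$ must hold for both signs.

| Row | Condition |
|---|---|
| $\operatorname{ord}j\ge1$ | $\operatorname{ord}h\ge0$ |
| $j\equiv1 \pmod 4$ | $\operatorname{ord}h=-1$; or $\operatorname{ord}h\ge1$ and $j\pm2h\not\equiv13\pmod{16}$ |
| $j\equiv3\pmod8$ | $\operatorname{ord}h=-1$; or $\operatorname{ord}h\ge2$ |
| $j\equiv7\pmod8$ | $\operatorname{ord}h\in\{-1,1\}$; or $\operatorname{ord}h=2$ and $j\pm2h\not\equiv31,55,63\pmod{64}$; or $\operatorname{ord}h\ge3$ and $(*)$ |
| $\operatorname{ord}j=-1$ | $\operatorname{ord}h\ge-1$ and $2j\pm4h\not\equiv5\pmod8$ |
| $\operatorname{ord}j=-2m$, $m\ge1$ | $j\in N_1$, $\operatorname{ord}h\ge-m-1$ and $\operatorname{ord}h\ne-m$ |
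| $\operatorname{ord}j=-2m-1$, $m\ge1$ | $j\in N_1$, $\operatorname{ord}h\ge-m-1$ and $D(j,h)\in N_{2j}$ |

Condition $(*)$ is the following. For each of the two roots $a\in\mathbb Z_2^\times$ of $a^4+2ha=1$, the number $\gamma_a=2j+3a^2-a^{-2}$ has order $5$ or lies in $N_{1+h/2}$.

We turn to the fibres. Suppose that $s(K)=4$ and $Q_c$ is squarefree. Then $\mathcal O=K[\lambda,\mu]/(\mu^2+Q_c)$ is a Dedekind domain. For nonzero $\varphi=\varphi_0+\varphi_1\mu$ with $\varphi_0,\varphi_1\in K(\lambda)$, let $\operatorname{lc}\varphi\in K(i)^\times$ be the leading coefficient of $\varphi_0+i\lambda^d\varphi_1$ at $\lambda=\infty$, where $i^2=-1$. This function is multiplicative. Define the narrow class group
$$G_c=\{\text{nonzero fractional ideals of }\mathcal O\}\big/\{\varphi\mathcal O:\operatorname{lc}\varphi=1\}.$$

**Theorem C (2-adic Liouville–Arnold theorem).** Let $s(K)=4$, let $n$ be arbitrary, and let $c$ be in the image of $F$. Then $F^{-1}(c)$ is compact, and $c$ is a regular value if and only if $Q_c$ is squarefree.

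In that case $G_c$ acts simply transitively on $F^{-1}(c)$. A choice of base point makes $F^{-1}(c)$ a compact abelian $K$-analytic Lie group of dimension $n+1$. The Hamiltonian fields $X_J,X_{H_1},\dots,X_{H_n}$ form a basis of its translation-invariant vector fields.

For $a\in K^\times$ put
$$c_a=\Big(\frac{1-3a^4}{2a^2},\frac{1-a^4}{2a}\Big),\qquad \Gamma_a=\{(au,av,-a^2,u,v):a^2(u^2+v^2)=1-a^4\}.$$
The critical set of the one-spin model is the union of the $\Gamma_a$ and the point $(0,0,1,0,0)$, by [CP] or by Lemma 2 below. We have $c_{\pm1}=(-1,0)$.

**Theorem D (singular fibres).** Consider the one-spin model with $s(K)\ne1$.

1. The set $F^{-1}(c_a)\setminus\Gamma_a$ is analytically isomorphic to
$$\{(u,v,t)\in K^3:u^2+v^2+t^2=-4a^2,\ a^2t^2\ne-1-3a^4\}.$$
In particular, over $\mathbb Q_2$ we have $F^{-1}(c_a)=\Gamma_a$. So every fibre over a rank 1 critical value is a single circle of critical points.
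2. The map $(\alpha,\beta,\gamma)\mapsto(-2\beta\gamma,\,2\alpha\gamma,\,2\gamma^2-1,\,2\alpha,\,2\beta)$ sends $S^2$ onto $F^{-1}(1,0)$. It identifies the two poles and is otherwise injective.

### Tools and credit

The Lax vector of Section 2 is standard [BD]. Over $\mathbb C$, such flows are known to linearize on generalized Jacobians [Ga]. Studying sums of three squares through an auxiliary curve goes back to [CEP]. Lemma 3 uses Springer's odd-degree descent. The action in Theorem C adapts Venkov's quaternionic treatment of Gauss's three-squares theorem [Ve].

Besides textbook facts on quadratic forms and quaternion algebras [La], we use two theorems.

* **Cassels [Ca].** A polynomial in $K[\lambda]$ that is a sum of three squares in $K(\lambda)$ is a sum of three squares in $K[\lambda]$.
* **Roquette–Lichtenbaum [Ro], [Li].** Let $C$ be a smooth projective geometrically connected curve over $K$. The order of the kernel of $\operatorname{Br}K\to\operatorname{Br}K(C)$ is the greatest common divisor of the degrees of the closed points of $C$.

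## 2. The Lax vector

Let $e=(0,0,1)$. To a point of phase space attach
$$L(\lambda)=\lambda e+w+\sum_k\frac{s_k}{\lambda-\varepsilon_k},\qquad V=PL\in K[\lambda]^3 .$$
For the one-spin model, $V=(u\lambda+x,\ v\lambda+y,\ \lambda^2+z)$.

**Lemma 1.** This identifies $F^{-1}(c)$ with the set of $V\in K[\lambda]^3$ that have leading term $e\lambda^d$ and satisfy $V\cdot V=Q_c$. The fibre is nonempty if and only if $Q_c=V\cdot V$ for some $V\in K[\lambda]^3$ of degree at most $d$.

*Proof.* Partial fractions give
$$L\cdot L=\lambda^2+2J+\sum_k\frac{4H_k}{\lambda-\varepsilon_k}+\sum_k\frac1{(\lambda-\varepsilon_k)^2}.$$
So $V\cdot V=Q_c$ exactly on $F^{-1}(c)$.

Conversely, let $V$ have leading term $e\lambda^d$. Then $V/P=\lambda e+w+\sum s_k/(\lambda-\varepsilon_k)$ for unique $w,s_k\in K^3$. If $V\cdot V=Q_c$, comparing the double poles gives $s_k\cdot s_k=1$, and comparing the coefficients of $\lambda$ gives $w\cdot e=0$.

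Finally, if $V\cdot V=Q_c$ and $\deg V\le d$, the coefficient of $\lambda^d$ in $V$ lies in $S^2$. By Witt's theorem an element of $O_3(K)$ moves it to $e$. ∎

Write $(\cdot)_+$ for the polynomial part of a Laurent series in $1/\lambda$. For $1\le r\le d$ put $B_r(V)=(\lambda^{-r}V)_+$.

**Lemma 2.** The equations $\dot V=2V\times B_r(V)$ define vector fields $Y_1,\dots,Y_d$. They are obtained from $X_J,X_{H_1},\dots,X_{H_n}$ by a constant invertible matrix. A point is critical for $F$ if and only if the coordinates of $V$ have a nonconstant common factor.

*Proof.* Hamilton's equations for a function $f$ are $\dot s_k=s_k\times\nabla_{s_k}f$ and $\dot w=\nabla_wf\times e$. Take $f=\frac12L(\eta)\cdot L(\eta)$, where $\eta\in K$ and $P(\eta)\neq0$. Then
$$\dot L(\lambda)=L(\eta)\times e+\sum_k\frac{s_k\times L(\eta)}{(\lambda-\varepsilon_k)(\eta-\varepsilon_k)}=-\frac{L(\lambda)\times L(\eta)}{\lambda-\eta}.$$
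Hence
$$P(\eta)\dot V(\lambda)=V(\lambda)\times\frac{V(\lambda)-V(\eta)}{\lambda-\eta}=\sum_{r=1}^d\eta^{r-1}\,V\times B_r .$$
On the other hand, $P(\eta)X_f=P(\eta)X_J+\sum_k\frac{2P(\eta)}{\eta-\varepsilon_k}X_{H_k}$. The coefficients here form a basis of the polynomials in $\eta$ of degree at most $n$. This proves the first two statements. It also shows that these fields preserve $V\cdot V$, so the components of $F$ Poisson-commute.

The $B_r$ have distinct degrees $d-r$, so they are linearly independent. Thus a point is critical if and only if $V\times B=0$ for some nonzero $B$ in their span. If the coordinates of $V$ are coprime, such a $B$ would be a polynomial multiple of $V$ of degree less than $d$, which is impossible. If $V=SV_0$ with $\deg S>0$, expanding $1/S$ in powers of $1/\lambda$ shows that $V_0=(V/S)_+$ is such a $B$. ∎

## 3. Proof of Theorem A

Let $Q$ be any monic polynomial of degree $2d>0$. Call a monic irreducible $g\in K[\lambda]$ *good* for $Q$ if $-Q$ is a square modulo $g$, possibly zero.

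**Lemma 3.** Suppose $s(K)\ne1$. Suppose that $-Q(\alpha)=\mu^2$, where $\alpha,\mu$ lie in an odd-degree extension of $K$. Then there is a good polynomial of odd degree at most $d$.

*Proof.* The degree $[K(\alpha,\mu):K(\alpha)]$ is odd and at most $2$, so it is $1$. Hence the minimal polynomial of $\alpha$ is good and has odd degree.

Let $g$ be good of least odd degree $m$. Then $g\mid Q+f^2$ for some $f$ with $\deg f<m$. Since $-1$ is not a square, $Q+f^2$ has degree $2\max(d,\deg f)$. If $m>d$, then $(Q+f^2)/g$ has odd degree at most $m-2$. It has a monic irreducible factor of odd degree, and that factor is good. This contradicts the choice of $m$. ∎

From now on $Q=Q_c$.

### Levels 1 and 2

Here $x^2+y^2+z^2$ is isotropic of determinant $1$, so it is equivalent to $xy-z^2$. By Lemma 1, $c$ is in the image if and only if
$$Q+f^2=g\tilde g\quad\text{for some } f,g,\tilde g\in K[\lambda]\text{ of degree at most }d.\tag{1}$$
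To solve (1), it suffices to find distinct good polynomials whose product $g$ has degree $d$. The Chinese remainder theorem then gives $f$ with $\deg f<d$ and $g\mid Q+f^2$, and the quotient has degree $d$.

For all sufficiently large $\alpha\in K(i)$, the number $Q(\alpha)/\alpha^{2d}$ is close to $1$. So $-Q(\alpha)$ is a square in $K(i)$. If $s(K)=1$, this gives infinitely many good linear polynomials. If $s(K)=2$, taking $\alpha\notin K$ gives infinitely many good quadratic polynomials, which suffices when $d$ is even. This proves part 1.

Now let $s(K)=2$ and let $d$ be odd. If the condition in part 2 holds, Lemma 3 gives a good polynomial of odd degree at most $d$. Multiplying it by good quadratics solves (1).

Conversely, suppose (1) holds. The left side has degree exactly $2d$, so $\deg g=d$ is odd. A root $\alpha$ of an irreducible factor of $g$ of odd degree satisfies the condition in part 2.

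It remains to find a point outside the image. At the point $s_1=\dots=s_n=e$, $w=0$, we have $V=qe$, where $q(\varepsilon_k)=P'(\varepsilon_k)\neq0$. Choose $t\in K^\times$ that is not a norm from $K(i)$. Subtract $t/2$ from the first coordinate of the value of $F$ at this point. This gives $c$ with $Q_c=q^2-tP^2$.

Suppose that $-Q_c(\alpha)=\mu^2$ in an odd-degree extension $K'$. Then $q(\alpha)^2+\mu^2=tP(\alpha)^2$. We have $P(\alpha)\ne0$, because $q$ and $P$ are coprime and $-1$ is not a square in $K'$. So $t$ is a norm from $K'(i)$ to $K'$. Hence the odd power $t^{[K':K]}$ is a norm from $K(i)$ to $K$, and so is $t$. This is a contradiction, so $c$ is not in the image.

### Level 4

Every odd-degree extension $K'$ of $K$ has level $4$. So if $Q=V\cdot V$ and $\alpha\in K'$, then $-Q(\alpha)$ is not a nonzero square in $K'$. This proves necessity in part 3.

Conversely, assume the condition in part 3. Write $Q=S^2Q_0$, with $S,Q_0$ monic and $Q_0$ squarefree of degree $2d_0$. If $Q_0=1$, take $V=Se$. Otherwise let $C$ be the smooth projective model of $\mu^2=-Q_0(\lambda)$. It is geometrically connected.

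We claim that every closed point of $C$ has even degree. At infinity, the residue field contains $\sqrt{-1}$. Suppose that an affine point has odd degree. Lemma 3 applied to $Q_0$ gives an affine point over an extension $K'$ of odd degree at most $d_0\le n+1$. The affine curve is smooth, so by the implicit function theorem it has infinitely many $K'$-points. One of them, $(\alpha,\mu)$, has $Q(\alpha)\ne0$. Then $-Q(\alpha)=(S(\alpha)\mu)^2\neq0$, contrary to the assumption. This proves the claim.

By Roquette–Lichtenbaum, the kernel of $\operatorname{Br}K\to\operatorname{Br}K(C)$ has even order. It therefore contains the unique element of order $2$ of $\operatorname{Br}K\cong\mathbb Q/\mathbb Z$. That element is the class of the quaternion division algebra $\mathbb H=(-1,-1)_K$.

So the quadratic extension $K(C)/K(\lambda)$ splits $\mathbb H\otimes K(\lambda)$, and hence embeds in it. The image of $\mu$ is a pure quaternion with square $-Q_0$. Thus $Q_0$ and $Q$ are sums of three squares in $K(\lambda)$. By Cassels, $Q=V\cdot V$ with $V\in K[\lambda]^3$. The form is anisotropic, so $\deg V=d$. By Lemma 1, $c$ is in the image.

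Finally, fix $\alpha\in K$ with $P(\alpha)\neq0$. For any $h_1,\dots,h_n$ we can choose $j$ so that $Q_c(\alpha)=-1$. Hence $F$ is not surjective. ∎

## 4. Proof of Theorem B

Call a 2-adic number *forbidden* if it is minus a nonzero square, that is, if it lies in $4^k(7+8\mathbb Z_2)$ for some $k$. Sums of three squares are not forbidden. By Theorem A with $n=1$:

> $(j,h)$ is in the image if and only if $Q=\lambda^4+2j\lambda^2+4h\lambda+1$ takes no forbidden value on $\mathbb Q_2$.

For $\kappa\equiv1\pmod4$, the set $N_\kappa\setminus\{0\}$ is a subgroup of index $2$ in $\mathbb Q_2^\times$ that does not contain $-1$. Moreover
$$\operatorname{ord}(\alpha^2+\kappa\beta^2)\le2\min(\operatorname{ord}\alpha,\operatorname{ord}\beta)+1.\tag{2}$$

**Lemma 4.** Let $\kappa\equiv1\pmod4$.

(a) If $\theta\in\mathbb Z_2^\times$ and $\phi:\mathbb Z_2\to\mathbb Z_2$ is 1-Lipschitz, then $r\mapsto\theta r+2\phi(r)$ maps $\mathbb Z_2$ onto $\mathbb Z_2$.

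(b) Let $U:\mathbb Z_2\to\kappa+8\mathbb Z_2$ satisfy $U(r)-U(r')\in4(r-r')\mathbb Z_2$. Then $r^2U(r)$ and $\kappa r^2$ take the same set of values on $\mathbb Z_2$.

(c) Let $\gamma\in\mathbb Z_2$ or $\operatorname{ord}\gamma=-2$. Then $\gamma+\kappa r^2$ takes no forbidden value for $r\in\mathbb Z_2$ if and only if $\gamma\in N_\kappa$.

*Proof.* (a) For each $t\in\mathbb Z_2$, the contraction $r\mapsto(t-2\phi(r))/\theta$ has a fixed point.

(b) Write $U=\kappa\sigma^2$ with $\sigma(r)\in1+4\mathbb Z_2$. Since $\sigma(r)+\sigma(r')$ has order $1$, we get $\sigma(r)-\sigma(r')\in2(r-r')\mathbb Z_2$. Apply (a) with $\theta=1$ and $\phi=r(\sigma-1)/2$. It shows that $r\mapsto r\sigma(r)$ is onto $\mathbb Z_2$.

(c) If $\gamma+\kappa r^2=-\mu^2\neq0$, then $-\gamma\in N_\kappa\setminus\{0\}$, so $\gamma\notin N_\kappa$.

Conversely, let $\gamma\notin N_\kappa$. Then the smooth conic $\mu^2+\kappa r^2=-\gamma$ has a point. It therefore has infinitely many, and one of them has $\mu\ne0$. If $\gamma\in\mathbb Z_2$, then $r\in\mathbb Z_2$ by (2). If $\operatorname{ord}\gamma=-2$, then $4\gamma\equiv3\pmod4$, so one of $\gamma$ and $\gamma+\kappa$ is forbidden. ∎

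### Step 1. Necessary bounds

Let $(j,h)=F(x,y,z,u,v)$. A sum of three squares of 2-adic integers, not all even, is nonzero modulo $4$. Hence $x,y,z\in\mathbb Z_2$, and exactly one of them is odd. We use (2) together with $u^2+v^2=2(j-z)$.

* Let $j\in\mathbb Z_2$. Then $u,v\in\mathbb Z_2$. Modulo $2$ we have $u\equiv v\equiv j+z$ and $2h\equiv u(1+z)$. If $j$ is even, this gives $\operatorname{ord}h\ge0$. If $j$ is odd and $z$ is even, it gives $\operatorname{ord}h=-1$. If $j$ and $z$ are odd, then $u,v,x,y$ are even, so $\operatorname{ord}h\ge1$.
* Let $\operatorname{ord}j=-1$. Then $u,v\in\mathbb Z_2$, so $\operatorname{ord}h\ge-1$.
* Let $\operatorname{ord}j\in\{-2m,-2m-1\}$ with $m\ge1$. Then $u,v\in2^{-m}\mathbb Z_2$, so $\operatorname{ord}h\ge-m-1$. Also $u^2+v^2=2j(1-z/j)$ with $1-z/j\equiv1\pmod4$, so $j\in N_1$.

The table implies these conditions too, so we assume them from now on.

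### Step 2. The rows with $\operatorname{ord}j\ge-1$

Here $2j,2h\in\mathbb Z_2$. If $\operatorname{ord}\lambda>0$, then $Q(\lambda)\equiv1\pmod4$. If $\operatorname{ord}\lambda<0$, then $Q(\lambda)/\lambda^4\equiv1\pmod4$. So only units $\lambda$ matter.

For a unit $\lambda$, write $1/\lambda=\pm(1+4r)$ with $r\in\mathbb Z_2$. Put $C_\pm=2(j+1\pm2h)$. Then
$$g:=\frac{Q(\lambda)}{\lambda^2}=\Big(\lambda-\frac1\lambda\Big)^2+2j+2+\frac{4h}\lambda=C_\pm\pm16hr+64\Big(\frac{r(1+2r)}{1+4r}\Big)^2.$$

**$j$ even, or $j$ odd with $\operatorname{ord}h=-1$.** Then $\operatorname{ord}g=1$, so no value is forbidden.

**$\operatorname{ord}j=-1$.** Then $C_\pm$ is odd and $g\equiv C_\pm\pmod8$. So $g$ is forbidden exactly when $2j\pm4h\equiv5\pmod8$.

In the remaining cases $j$ is odd and $h$ is even, so $g\equiv C_\pm\pmod{32}$.

**$j\equiv1\pmod4$.** Then $\operatorname{ord}g=2$. So $g$ is forbidden exactly when $C_\pm\equiv28\pmod{32}$, that is, when $j\pm2h\equiv13\pmod{16}$.

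**$j\equiv3\pmod4$ and $\operatorname{ord}h=1$.** Then $8\mid C_\pm$. By Lemma 4(a), the values of $g$ fill $C_\pm+32\mathbb Z_2$. This coset contains a forbidden number exactly when $16\mid C_\pm$, that is, when $j\equiv3\pmod8$.

**$j\equiv3\pmod4$ and $\operatorname{ord}h=2$.** Then $(g-C_\pm)/64\equiv r+r^2\equiv0\pmod2$. Putting $r=2r'$ and applying Lemma 4(a) in the variable $r'$, we see that the values fill $C_\pm+128\mathbb Z_2$. Since $8\mid C_\pm$, this coset contains a forbidden number exactly when $C_\pm\equiv64$, $112$ or $0\pmod{128}$. This means $j\pm2h\equiv31$, $55$ or $63\pmod{64}$, which is impossible if $j\equiv3\pmod 8$.

**$j\equiv3\pmod8$ and $\operatorname{ord}h\ge3$.** Then $\operatorname{ord}g=3$, so no value is forbidden.

**$j\equiv7\pmod8$ and $\operatorname{ord}h\ge3$.** Substituting $a=\pm1+4t$ turns $(a^4+2ha-1)/16$ into a polynomial in $\mathbb Z_2[t]$ congruent to $t+h/8$ modulo $2$. By Hensel's lemma, $a^4+2ha=1$ has exactly one root in each of the two discs $\pm1+4\mathbb Z_2$. For either root $a$,
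$$Q=(\lambda+a)^2\big((\lambda-a)^2+2h/a\big)+\gamma_a\lambda^2 .$$
Every unit has the form $\lambda=4r-a$, for one of the two roots and some $r\in\mathbb Z_2$. In this parametrization
$$g=\gamma_a+64r^2U(r),\qquad U(r)=\frac{(2r-a)^2+h/(2a)}{(4r-a)^2}.$$
Lemma 4(b) applies with $\kappa=1+h/2$. So the values on this disc are the numbers $\gamma_a+64\kappa r^2$ with $r\in\mathbb Z_2$.

Since $a^2\equiv1\pmod8$, we have $\gamma_a\equiv2j+2\equiv0\pmod{16}$. If $\operatorname{ord}\gamma_a=5$, all values have order $5$ and none is forbidden. Otherwise Lemma 4(c) applies to $\gamma_a/64$: no value is forbidden exactly when $\gamma_a\in N_\kappa$. This is condition $(*)$.

### Step 3. The rows with $\operatorname{ord}j\le-2$

For $\lambda\ne0$ write
$$Q(\lambda)=\lambda^4+2j\lambda^2\Big(1+\frac{2h}{j\lambda}+\frac1{2j\lambda^2}\Big).\tag{3}$$
Recall that $j\in N_1$. If the bracket lies in $1+4\mathbb Z_2$, then $Q(\lambda)$ is a sum of three squares, so it is not forbidden.

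**Even order, $\operatorname{ord}j=-2m$.**

If $\operatorname{ord}h=-m-1$, then $4^m(2j-4h^2)\equiv2-1\pmod8$. So $2j-4h^2=b^2$ for some $b$. Choose $u,v$ with $u^2+v^2=2j$. Then
$$\Big(\frac{2hu-bv}{2j},\ \frac{2hv+bu}{2j},\ 0,\ u,\ v\Big)\in F^{-1}(j,h).$$

If $\operatorname{ord}h=-m$, then $Q(-h/j)=(h/j)^4+1-2h^2/j\equiv7\pmod8$ is forbidden.

If $\operatorname{ord}h\ge1-m$, no value is forbidden:

* for $\operatorname{ord}\lambda\ge m$, we have $Q(\lambda)\equiv1$ or $3\pmod8$;
* for $\operatorname{ord}\lambda=m-1$, we have $\operatorname{ord}Q(\lambda)=-1$;
* for $\operatorname{ord}\lambda\le m-2$, the bracket in (3) lies in $1+4\mathbb Z_2$.

**Odd order, $\operatorname{ord}j=-2m-1$.**

Here $\operatorname{ord}(h/j)\ge m$. If $\operatorname{ord}\lambda<m$, the bracket in (3) lies in $1+4\mathbb Z_2$. So only $\lambda\in2^m\mathbb Z_2$ matters.

The map $\lambda\mapsto-(h+\lambda^3)/j$ is a contraction of $2^m\mathbb Z_2$. Its fixed point $\lambda_0$ is a root of $Q'/4=\lambda^3+j\lambda+h$. We have $Q(\lambda_0)\in\mathbb Z_2$ and
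$$Q(\lambda_0+2^mr)=Q(\lambda_0)+r^2U(r),\qquad U(r)=4^m\big(2j+2\lambda_0^2+(2\lambda_0+2^mr)^2\big).$$
Lemma 4(b) and (c) apply with $\kappa=4^m\cdot2j$. Hence $(j,h)$ is in the image exactly when $Q(\lambda_0)\in N_{2j}$.

It remains to compare $Q(\lambda_0)$ with $D(j,h)$. Let $\lambda_1,\lambda_2$ be the other roots of $Q'$. The resultant formula for the discriminant gives
$$D(j,h)=Q(\lambda_0)Q(\lambda_1)Q(\lambda_2).$$
By the Newton polygon, $\lambda_1$ and $\lambda_2$ have order $-m-\frac12$. For $l=1,2$, the equation $Q'(\lambda_l)=0$ gives
$$Q(\lambda_l)=-j^2\Big(1+\frac{h}{j\lambda_l}-\frac{3h\lambda_l}{j^2}-\frac1{j^2}\Big).$$
The last three terms in the bracket have order at least $2m+\frac12>2$. So $Q(\lambda_1)Q(\lambda_2)$, which lies in $\mathbb Q_2$, belongs to $j^4(1+8\mathbb Z_2)$ and is a nonzero square. Thus $Q(\lambda_0)\in N_{2j}$ if and only if $D(j,h)\in N_{2j}$. ∎

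## 5. Proof of Theorem C

Let $Q=Q_c$, and regard $\mathcal F=F^{-1}(c)$ as a set of vectors $V$ by Lemma 1.

The level sets of an anisotropic quadratic form over $K$ are bounded. So for each $\alpha\in K$, the vector $V(\alpha)$ is bounded on $\mathcal F$. By interpolation $\mathcal F$ is bounded. It is also closed, hence compact.

If $Q$ is squarefree, the coordinates of each $V\in\mathcal F$ are coprime. So $c$ is regular by Lemma 2. Suppose instead that $Q=S^2Q_0$ with $S$ nonconstant. By Cassels, $Q_0=V_0\cdot V_0$ with $V_0\in K[\lambda]^3$. After an orthogonal transformation, $SV_0$ lies in $\mathcal F$. It is critical by Lemma 2.

From now on $Q$ is squarefree, so $\mathcal F$ is a manifold of dimension $d$.

Identify $K^3$ with the pure quaternions in the division algebra $\mathbb H=(-1,-1)_K$, and identify $i$ with $e$. For pure $V$ and $B$ we have $V^2=-V\cdot V$ and $[V,B]=2V\times B$. Let $A=\mathbb H[\lambda]$, and write $A_{<m}$ for the polynomials of degree less than $m$. By division with remainder, every nonzero right ideal of $A$ is $aA$ for a unique monic $a$, and $A=aA\oplus A_{<\deg a}$.

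Each $V\in\mathcal F$ gives a $K[\lambda]$-algebra embedding $\iota_V:\mathcal O\to A$ with $\mu\mapsto V$. It preserves leading coefficients.

**Lemma 5.** The map $I\mapsto\iota_V(I)A$ is a bijection from the ideals of $\mathcal O$ to the right ideals $M$ of $A$ with $VM\subset M$. Its inverse is $M\mapsto\iota_V^{-1}(M)$. If $\iota_V(I)A=aA\ne0$, then $\dim_K\mathcal O/I=2\deg a$.

*Proof.* Under left multiplication, $A$ is a finitely generated torsion-free $\mathcal O$-module of rank $2$. It is therefore locally free.

Right multiplication gives a map $\mathcal O\otimes_K\mathbb H^{\rm op}\to\operatorname{End}_{\mathcal O}(A)$. Modulo any maximal ideal, this is a unital homomorphism from a four-dimensional simple algebra to a four-dimensional algebra. So it is an isomorphism modulo every maximal ideal, and hence an isomorphism.

The right ideals $M$ in question are therefore the $\operatorname{End}_{\mathcal O}(A)$-submodules of $A$. Localizing shows that these are exactly the modules $IA$, and that $I=\operatorname{Ann}_{\mathcal O}(A/M)=\iota_V^{-1}(M)$. Finally, $4\deg a=\dim_KA/IA=2\dim_K\mathcal O/I$. ∎

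### The action

For a nonzero ideal $I$, write $\iota_V(I)A=aA$ with $a$ monic, and put
$$I*V=a^{-1}Va.$$
This lies in $A$ because $Va\in aA$. It is pure, its square is $-Q$, and its leading term is $e\lambda^d$. So $I*V\in\mathcal F$.

If $\iota_{I*V}(I')A=a'A$, then $\iota_V(I'I)A=\iota_V(I')aA=aa'A$. Hence $I'*(I*V)=(I'I)*V$.

For $I=\varphi\mathcal O$ with $\ell=\operatorname{lc}\varphi$, we have $a=\iota_V(\varphi)\ell^{-1}$. Thus
$$(\varphi\mathcal O)*V=\ell V\ell^{-1}.\tag{4}$$
Denominators of fractional ideals can be cleared by monic polynomials in $\lambda$. So $*$ defines an action of $G_c$ on $\mathcal F$.

### The action is simply transitive

Suppose that $I*V=V$. Then $a$ commutes with $V$, so it lies in the maximal subfield $K(\lambda)(V)$ of $\mathbb H\otimes K(\lambda)$. It is integral over $K[\lambda]$, so $a=\iota_V(\varphi)$ with $\varphi\in\mathcal O$ and $\operatorname{lc}\varphi=1$. By Lemma 5, $I=\varphi\mathcal O$. So the action is free.

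Fix a base point $V_0\in\mathcal F$, and let $W\in\mathcal F$. Since $V_0^2=W^2$,
$$V_0(V_0+W)=(V_0+W)W.$$
By Lemma 5, $(V_0+W)A=\iota_{V_0}(I_W)A$ for an ideal $I_W$ of codimension $2d$. The monic generator is $(V_0+W)(2e)^{-1}$, so $I_W*V_0=eWe^{-1}$. By (4), the ideal $\mu\mathcal O$ acts as conjugation by $e$, which is an involution. Hence $(\mu I_W)*V_0=W$, and the action is transitive.

The abelian group law on $\mathcal F$ with identity $V_0$ is therefore
$$(W,V)\longmapsto e\,(I_W*V)\,e^{-1}.\tag{5}$$

### The group law is analytic

We use the fact that an analytic family of linear maps of constant rank has, locally, analytic bases for its kernels and images.

The polynomial $\nu=-(V_0+W)^2\in K[\lambda]$ lies in $I_W$ and has leading term $4\lambda^{2d}$. The space
$$T=\{\varphi_0+\varphi_1\mu:\deg\varphi_0,\deg\varphi_1<2d\}$$
has dimension $4d$ and is a complement to $\nu\mathcal O$ in $\mathcal O$. The subspace $I_W\cap T$ has dimension $2d$. It is the kernel of the map $T\to A_{<d}$ that sends $\varphi$ to the remainder of $\iota_{V_0}(\varphi)$ modulo $(V_0+W)A$. This map depends polynomially on $W$. So $I_W\cap T$ has, locally, a basis $\psi_1,\dots,\psi_{2d}$ that is analytic in $W$.

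Write $\iota_V(I_W)A=aA$ with $a$ monic. By Lemma 5, $\deg a=d$. So $aA\cap A_{<2d}$ is a complement to $A_{<d}$ in $A_{<2d}$. It is spanned by the remainders modulo $\nu$ of the elements $\iota_V(\psi_l)\beta$, where $\beta$ runs over a fixed basis of $A_{<2d}$. It therefore varies analytically with $(W,V)$.

The element $a$ is the projection of $\lambda^d$ onto this subspace along $A_{<d}$. Hence $a$ is analytic in $(W,V)$. Division by a monic polynomial is polynomial in the coefficients, so (5) is analytic. Translations are then analytic automorphisms, and inversion is analytic by the implicit function theorem.

### The Hamiltonian fields are invariant

By Lemma 2 it suffices to treat the fields $Y_r$. Conjugation by $e$ preserves them. So we fix $I=I_W$ and consider the map $V\mapsto V'=I*V=a^{-1}Va$.

Let a dot denote differentiation along $Y_r$. Thus $\dot V=[V,B]$ with $B=B_r(V)$. For $\varphi\in I$ write $\iota_V(\varphi)=aq_\varphi$, where $q_\varphi\in A$ is analytic in $V$. Differentiating gives
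$$\dot aq_\varphi+a\dot q_\varphi=aq_\varphi B-Baq_\varphi .$$
So $(\dot a+Ba)q_\varphi\in aA$. The $q_\varphi$ generate $A$ as a right ideal. Hence $\dot a+Ba=aB'$ for some $B'\in A$. It follows that
$$\dot V'=[V',\,a^{-1}Ba+a^{-1}\dot a]=[V',B'].$$
Moreover
$$B'-\lambda^{-r}V'=a^{-1}(B-\lambda^{-r}V)a+a^{-1}\dot a .$$
The first term on the right has negative degree by the definition of $B$. So does the second, because $a$ is monic of constant degree. Since $B'$ is a polynomial, $B'=(\lambda^{-r}V')_+=B_r(V')$.

Thus every translation preserves every $Y_r$. These $d$ fields are linearly independent because $c$ is regular, so they form a basis of the invariant vector fields. ∎

## 6. Proof of Theorem D

In the field $K(i)$ put $\zeta=u+iv$ and $\xi=x+iy$. Put $b=uy-vx$. On $F^{-1}(j,h)$ we have
$$\zeta\bar\zeta=2(j-z),\qquad\xi\bar\xi=1-z^2,\qquad\bar\zeta\xi=2h+ib .$$
Therefore
$$b^2=2(j-z)(1-z^2)-4h^2.\tag{6}$$

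**Part 1.** For $(j,h)=c_a$, the right side of (6) equals $(z+a^2)^2(2z-a^2-a^{-2})$.

Suppose $z=-a^2$. Then $b=0$, $a^2\zeta\bar\zeta=1-a^4$, and $\bar\zeta\xi=a\zeta\bar\zeta$. If $\zeta\ne0$, this gives $\xi=a\zeta$. If $\zeta=0$, then $\xi\bar\xi=1-a^4=0$, so again $\xi=a\zeta$. Hence the part of the fibre with $z=-a^2$ is $\Gamma_a$.

Suppose $z\ne-a^2$, and put $t=b/(z+a^2)$. Then $t^2=2z-a^2-a^{-2}$. Hence
$$u^2+v^2+t^2=2j-a^2-a^{-2}=-4a^2,$$
and the condition $z\ne-a^2$ becomes $a^2t^2\ne-1-3a^4$.

Conversely, let $(u,v,t)$ satisfy these two conditions. Then $\zeta\ne0$, because $-1$ is not a square. Put
$$z=\frac{t^2+a^2+a^{-2}}2,\qquad \xi=\frac{2h+it(z+a^2)}{\bar\zeta}.$$
Then $\zeta\bar\zeta=2(j-z)$, and the factorization above gives $\xi\bar\xi=1-z^2$. So this is a point of the fibre. The two constructions are analytic and mutually inverse.

Over $\mathbb Q_2$, the number $-4a^2$ is not a sum of three squares. Hence $F^{-1}(c_a)=\Gamma_a$.

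**Part 2.** Direct substitution shows that the stated map takes values in $F^{-1}(1,0)$. For $(j,h)=(1,0)$, equation (6) reads $b^2=2(1-z)^2(1+z)$.

If $z=1$, then $\zeta=\xi=0$. The preimages of this point are the two poles.

If $z\ne1$, then $\zeta\ne0$. Put $t=b/(1-z)$. Then $z=t^2/2-1$, $\xi=it\zeta/2$ and $u^2+v^2+t^2=4$. So the point has the unique preimage $(u,v,t)/2\in S^2$. ∎

## References

[BD] O. Babelon, B. Douçot, *Multi-mode solitons in the classical Dicke–Jaynes–Cummings–Gaudin model*, arXiv:1203.2488.

[Ca] J. W. S. Cassels, *On the representation of rational functions as sums of squares*, Acta Arith. 9 (1964), 79–82.

[CEP] J. W. S. Cassels, W. J. Ellison, A. Pfister, *On sums of squares and on elliptic curves over function fields*, J. Number Theory 3 (1971), 125–149.

[CP] L. Crespo, Á. Pelayo, *The p-adic Jaynes–Cummings model in symplectic geometry*, arXiv:2406.18415. Statements and numbering refer to the version of June 2024.

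[CP2] L. Crespo, Á. Pelayo, *p-adic symplectic geometry of integrable systems and Weierstrass–Williamson theory I, II*, arXiv:2501.14444 and arXiv:2602.09898; *p-adic angular momentum coupling in symplectic geometry*, arXiv:2510.13415; *The contrast between real and p-adic integrability*, arXiv:2606.24363.

[Ga] L. Gavrilov, *Generalized Jacobians of spectral curves and completely integrable systems*, Math. Z. 230 (1999), 487–508.

[La] T. Y. Lam, *Introduction to Quadratic Forms over Fields*, Amer. Math. Soc., 2005.

[Li] S. Lichtenbaum, *Duality theorems for curves over p-adic fields*, Invent. Math. 7 (1969), 120–136.

[Ro] P. Roquette, *Splitting of algebras by function fields of one variable*, Nagoya Math. J. 27 (1966), 625–642.

[Se] J.-P. Serre, *A Course in Arithmetic*, Springer, 1973.

[Ve] B. A. Venkov, *On the arithmetic of quaternions* (Russian), Izv. Akad. Nauk, 1922 and 1929.
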